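# On the generic finiteness of pluricanonical maps of minimal varieties of general type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. By a *minimal $n$-fold* we mean a projective $n$-fold $X$ with $\mathbb Q$-factorial terminal singularities and with $K_X$ nef and big. Its canonical index $r$ is the Cartier index of $K_X$, and $X$ is Gorenstein when $r=1$. Write $\phi_m$ for the map given by $|mK_X|$, and $P_m=h^0(X,mK_X)$.

Meng Chen [6] studied how large $m$ has to be for $\phi_m$ to be generically finite. For 3-folds of index $r\ge 6$ he obtained the bound $2r+6$, about half of his bound $4r+3$ for birationality. Later results on 3-folds can be found in [5, 19]. In arbitrary dimension the following is known.

**Theorem 0.** *Let $X$ be a Gorenstein minimal $n$-fold.*

(i) (Han [11]) *$\phi_m$ is birational for $m\ge 1+\lceil C_0n+3\sqrt{2en}\,\rceil$, where $C_0=1.776\ldots$.*

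(ii) (OpenAI [14]) *If $X$ is nonsingular and $K_X$ is ample, then $\phi_m$ is a finite morphism for $m\ge n+2$.*

For birationality a linear bound is necessary. Indeed, for even $n$, the general hypersurface $X_{2n+6}\subset\mathbb P(1^n,2,n+3)$ needs $m\ge n+3$ (see [1, 4]). But on this variety $\phi_2$ is already finite. For generic finiteness, the best earlier examples that we know are the hypersurfaces $X_{k(k+1)}\subset\mathbb P(1,\dots,1,k,k+1)$, used for another purpose by Sano and by Pizzato–Sano–Tasin [16, Example 5.9]. They give a lower bound of order $\sqrt n$ only.

We show that the linear bound is optimal for generic finiteness too, up to an iterated logarithm. Let $\log^*n$ be the number of times one has to apply $\log$ to $n$ to reach a number $\le 1$.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every large $n$, there is a Gorenstein minimal $n$-fold on which $\phi_m$ is not generically finite for any*
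$$m\le \frac{c\,n}{\log^*n}.$$

We also treat nonsingular varieties. For complete intersections we find the exact order, which is smaller.

**Theorem 2.** (1) *For every $n\ge3$ there is a nonsingular minimal $n$-fold on which $\phi_m$ is not generically finite for any $m\le n/(2\log_2\log_2n+4)$.*

(2) *For every $n\ge 6$ there is a nonsingular $n$-fold with $K_X$ ample on which $\phi_m$ is not generically finite for any $m\le n/(2\log_2n)$. For infinitely many $n$ its canonical ring is a complete intersection.*

(3) *If the canonical ring of a Gorenstein minimal $n$-fold is a complete intersection, then $\phi_m$ is generically finite whenever $m\log m\ge 46(n+1)$.*

Thus, for complete intersections, the optimal bound has order $n/\log n$ for generic finiteness and order $n$ for birationality. When $r\ge2$, even non-vanishing needs a bound linear in $n$.

**Theorem 3.** *Let $r\ge2$ and $n\ge 6r+12$. There is a minimal $n$-fold of canonical index $r$ with $P_m=0$ for some $m>nr/12$. On the other hand, every minimal $n$-fold of index $r$ has $P_m>0$ for all $m>(3n+1)r$.*

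The varieties of Theorem 1 come from hypersurfaces in toric varieties. Their canonical rings contain $n$ elements of degree one, and nothing else appears until a very high degree. The difficulty is to arrange this while keeping $K_X$ Cartier and the singularities canonical. We reduce it to a problem on fractional parts, which we solve by a random construction. We do not know whether the factor $\log^*n$ can be removed; it cannot be removed from that arithmetic problem (Remark 2.7).

Theorem 2 is proved in Section 3 and Theorem 3 in Section 4. At the end we apply the constructions to Fano varieties and to varieties with trivial canonical class.

## 2. Proof of Theorem 1

For a real number $\theta$, let $\{\theta\}$ be its fractional part and $\|\theta\|$ its distance to $\mathbb Z$, so that $\{\theta\}\ge\|\theta\|$. For an integer $B\ge2$ set
$$W(B)=\operatorname{lcm}(1,\dots,B)^3 .$$
We use the prime number theorem in the forms $\pi(B)\sim B/\log B$ and $\log W(B)\sim 3B$. The letters $c_1,c_2,\dots$ denote positive absolute constants, and $\mathbb E$ denotes expectation.

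**Lemma 2.1.** *For $a\ge1$ put $\psi_a(\theta)=\min(1,a\|\theta\|)$. Then*
$$\frac1B\sum_{j=1}^B\psi_a(j\theta)\ge\frac1{24}\,\psi_{aB}(\theta).$$

*Proof.* We may assume $\|\theta\|>0$. Put $H=\lfloor B/2\rfloor\ge B/3$ and $j_0=\min(H,\lfloor 1/(2\|\theta\|)\rfloor)$. Then
$$\|j_0\theta\|=j_0\|\theta\|\ge\min(B\|\theta\|/3,\ 1/4),$$
so $\psi_a(j_0\theta)\ge\frac14\psi_{aB}(\theta)$. The function $\psi_a$ is even and subadditive, hence
$$\psi_a(j\theta)+\psi_a((j+j_0)\theta)\ge\psi_a(j_0\theta).$$
Summing over $1\le j\le H$ gives the assertion. ∎

The next lemma turns an exponentially small distance from $\mathbb Z$ into a definite one.

**Lemma 2.2.** *For large $B$ there is a random divisor $J$ of $W(B)$ such that $\mathbb E\|J\theta\|\ge c_1$ for every real $\theta$ with $\|\theta\|\ge e^{-B/3}$.*

*Proof.* Put $h=\pi(B)$ and $l=\lfloor h/2\rfloor$. Since $\log l!\sim B/2$, we have $l!\ge e^{B/3}$. Choose uniformly a sequence $p_1,\dots,p_l$ of distinct primes $\le B$. Independently, choose $j_1,j_2$ uniformly in $\{1,\dots,B\}$. Then $J=p_1\cdots p_l\,j_1j_2$ divides $W(B)$.

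Call a real number $\eta$ *far* if $\|\eta\|\ge 1/(4B^2)$. We claim that, if $\eta$ is far, then $p\eta$ is far for all primes $p\le B$ with at most one exception.

If $\|\eta\|\le 1/(2B)$, then $\|p\eta\|=p\|\eta\|$ and there is no exception. Suppose that $\|\eta\|>1/(2B)$ and that $p\ne q$ are both exceptions. Write $1=ap+bq$ with $|a|,|b|\le B$. Then $\|\eta\|<2B/(4B^2)$, a contradiction. This proves the claim.

Put $\theta_i=p_1\cdots p_i\theta$. By the claim, with probability at least
$$\prod_{i=0}^{l-1}\Bigl(1-\frac1{h-i}\Bigr)=\frac{h-l}{h}\ge\frac12$$
the sequence $\theta_0,\dots,\theta_l$ never passes from a far term to a term that is not far. In this event $\theta_l$ is far. Otherwise no term would be far, and we would get $\|\theta_l\|=p_1\cdots p_l\|\theta\|\ge l!\,e^{-B/3}\ge1$.

When $\theta_l$ is far, two applications of Lemma 2.1 show that the average of $\|j_1j_2\theta_l\|$ is at least $24^{-2}\psi_{B^2}(\theta_l)\ge 24^{-2}/4$. So $c_1=24^{-2}/8$ will do. ∎

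**Lemma 2.3.** *Let $B$ be large and $B'=\lceil 9\log B\rceil$. There is a random divisor $N$ of $W(B)$ such that $\mathbb E\|k/N\|\ge c_2$ for every integer $k$ divisible by $W(B')$ but not by $W(B)$.*

*Proof.* Put $W=W(B)$ and $W'=W(B')$, and let $J$ and $J'$ be given by Lemma 2.2 for $B$ and $B'$. The number $W$ is a product of $\pi(B)$ pairwise coprime prime powers $q\le B^3$.

With probability $1/2$ take $N=W/J$. Otherwise choose one of the $q$ uniformly, independently of $J'$, and take $N=\operatorname{lcm}(q,W')/J'$. In both cases $N$ divides $W$, so we may assume $0<|k|\le W/2$.

*Case 1. $|k|\ge We^{-B/3}$.* Lemma 2.2 applied to $\theta=k/W$ gives $\mathbb E\|k/N\|\ge c_1/2$.

*Case 2. $|k|<We^{-B/3}$.* The product of those $q$ which do not divide $k$ is at least $W/|k|>e^{B/3}$. So their number is at least $B/(9\log B)\ge\pi(B)/10$. For such a $q$, the number $\theta=k/\operatorname{lcm}(q,W')$ is not an integer. Its denominator divides $q$, because $W'$ divides $k$. Hence
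$$\|\theta\|\ge B^{-3}\ge e^{-B'/3}.$$
Lemma 2.2 for $B'$ now gives $\mathbb E\|k/N\|\ge c_1/20$. ∎

**Proposition 2.4.** *Let $B$ be large, $W=W(B)$ and $w=B^2$. There are divisors $N_1,\dots,N_w$ of $W$, not necessarily distinct, such that*
$$\sum_{i=1}^{w}\Bigl\{\frac k{N_i}\Bigr\}\ge \frac{c_4\,w}{\log^*B}\qquad\text{for every integer $k$ not divisible by $W$.}\tag{2.1}$$

*Proof.* Fix a constant $B_*$ such that, for $B\ge B_*$, Lemma 2.3 holds and $B'<B$. Put $B_0=B$ and $B_{i+1}=B_i'$, and stop at the first $B_\ell<B_*$. Since $(B')'\le\log B$ for large $B$, we have $\ell=O(\log^*B)$.

Choose $i\in\{0,\dots,\ell\}$ uniformly. If $i<\ell$, choose $N$ by Lemma 2.3 for $B_i$. If $i=\ell$, take $N=W(B_\ell)$.

Suppose $W\nmid k$. If $W(B_\ell)\nmid k$, then $\|k/W(B_\ell)\|\ge1/W(B_*)$. Otherwise, for some $i<\ell$, the integer $k$ is divisible by $W(B_{i+1})$ but not by $W(B_i)$. In both cases
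$$\mathbb E\|k/N\|\ge\varepsilon:=c_3/\log^*B .$$

Take $w$ independent copies $N_1,\dots,N_w$ of $N$. Hoeffding's inequality [12] says that the mean of $w$ independent variables with values in $[0,1]$ falls below its expectation by $\delta$ or more with probability at most $e^{-2w\delta^2}$. Only $k$ modulo $W$ matters. So the probability that $\sum_i\|k/N_i\|\le\varepsilon w/2$ for some $k$ not divisible by $W$ is at most
$$We^{-\varepsilon^2w/2}\le e^{4B-\varepsilon^2B^2/2}<1 .\qquad∎$$

We use the following standard facts on graded rings (see [9]). Graded rings are finitely generated and non-negatively graded, with degree zero part $\mathbb C$. The vertex of the spectrum is denoted by $o$.

**Lemma 2.5.** *Let $R$ be a graded normal Gorenstein domain of dimension $n+1\ge2$ with $\omega_R\cong R(\kappa)$. Suppose that $\mathbb C^*$ acts freely on $U=\operatorname{Spec}R\setminus\{o\}$. Put $Y=\operatorname{Proj}R$ and $L=\mathcal O_Y(1)$. Then $L$ is an ample line bundle, $U\to Y$ is a principal $\mathbb C^*$-bundle, $H^0(Y,mL)=R_m$, and $K_Y\sim\kappa L$.*

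**Proposition 2.6.** *Let $B$ be large and $\kappa\in\{-1,0,1\}$. There is a projective variety $Y$ with Gorenstein canonical singularities, of dimension at most $6B^2$, and an ample line bundle $L$ with $K_Y\sim\kappa L$, such that the map given by $|mL|$ is not generically finite for any $m<c_4B^2/\log^*B$.*

*Proof.* Keep the notation of Proposition 2.4. We may assume $c_4\le1$. Note that $w$ divides $W$.

*Step 1. Completing the list.* Write $W=p_1p_2\cdots$ as a product of primes. Every multiple of $1/W$ in $[0,1)$ has an expansion $\sum_i a_i/(p_1\cdots p_i)$ with integers $0\le a_i<p_i$. Since $v(p-1)\le p^v$, we have $\sum_i(p_i-1)\le 3B\pi(B)\le3w$. So, after appending at most $3w$ divisors of $W$ to the list $(N_i)$, the number
$$\alpha=\frac{3w}{W}+\sum_i\frac1{N_i}$$
is an integer. Next append the divisor $1$, at least once and at most $2w$ times, so that $D=\alpha+\kappa$ becomes a positive multiple of $2w$. We get a list $N_1,\dots,N_n$ with $w\le n\le 6w$. The lower bound (2.1) holds for the longer list as well.

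*Step 2. The toric variety.* In $\mathbb R^{n+2}$, with coordinates $(a,b;\xi_1,\dots,\xi_n)$, put
$$u=\Bigl(\frac1W,\frac1W;\frac1{N_1},\dots,\frac1{N_n}\Bigr),\qquad v=\Bigl(\frac1w,-\frac1w;0,\dots,0\Bigr),$$
$$M=\mathbb Z^{n+2}+\mathbb Zu+\mathbb Zv,\qquad T=\mathbb C[M\cap\mathbb R_{\ge0}^{n+2}].$$
The linear form $\deg=2wa+wb+\sum\xi_i$ has $\deg u=\alpha$ and $\deg v=1$. So it is integral on $M$ and grades $T$. Let $y,z,x_1,\dots,x_n$ be the monomials of the standard basis vectors. Their degrees are $2w,w,1,\dots,1$, and their only common zero is $o$.

The canonical module of $T$ is spanned by the interior points of the cone (see [7]). Each coordinate of a point of $M$ is an integral multiple of the corresponding coordinate of $u$. Hence every interior point is the sum of $u$ and a point of $M\cap\mathbb R^{n+2}_{\ge0}$, and $\omega_T\cong T(-\alpha)$. Being toric and Gorenstein, $\operatorname{Spec}T$ has canonical singularities.

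*Step 3. The hypersurface.* Take a general $f\in T_D$ and put $R=T/(f)$. Then $R$ is Gorenstein of dimension $n+1$, and $\omega_R\cong R(D-\alpha)=R(\kappa)$.

The space $T_D$ contains powers of $y$, $z$ and all the $x_i$, so it has no base point outside $o$. By Bertini's theorem for canonical singularities [13, Lemma 5.17], $U=\operatorname{Spec}R\setminus\{o\}$ is normal and canonical. As $R$ is graded and Cohen–Macaulay, it is a normal domain.

We check that $\mathbb C^*$ acts freely on $U$. This is clear where some $x_i\neq0$. Consider a point of $U$ where all the $x_i$ vanish. If $y=0$ there, then every monomial of degree $D$ except $z^{D/w}$ vanishes, so $f=0$ forces $z=0$. This is impossible on $U$. Hence $y\ne0$, and likewise $z\ne0$. The monomial with exponent
$$(0,1;0,\dots,0)+v=\Bigl(\frac1w,1-\frac1w;0,\dots,0\Bigr)$$
has degree $w+1$, and its $w$-th power is $yz^{w-1}\ne0$. So two functions of degrees $w$ and $w+1$ are nonzero at the point, and its stabilizer is trivial.

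By Lemma 2.5, $Y=\operatorname{Proj}R$ is a Gorenstein canonical $n$-fold, $L$ is an ample line bundle, and $K_Y\sim\kappa L$.

*Step 4. Sections of low degree.* Let $e\in M\cap\mathbb R_{\ge0}^{n+2}$ have degree $m<c_4w/\log^*B$. Write $e\equiv ku+jv$ modulo $\mathbb Z^{n+2}$. Then
$$m\ge\sum_i\xi_i(e)\ge\sum_i\{k/N_i\},$$
so $W$ divides $k$ by (2.1). Thus $e\equiv jv$, and therefore all the $\xi_i(e)$ and the sum $a(e)+b(e)$ are integers. Since $w(a(e)+b(e))\le m<w$, we get $a(e)=b(e)=0$.

So $H^0(Y,mL)=R_m$ is spanned by monomials in $x_1,\dots,x_n$. The map given by $|mL|$ factors through $\mathbb P^{n-1}$, whereas $\dim Y=n$. ∎

*Proof of Theorem 1.* Given a large $n$, put $B=\lfloor\sqrt{n/6}\rfloor$ and take $Y$ from Proposition 2.6 with $\kappa=1$. Let $Y'$ be the product of $Y$ with $n-\dim Y$ curves of genus $2$. By the Künneth formula, the $m$-canonical map of $Y'$ is the product of those of the factors. So it is not generically finite for $m<c_4B^2/\log^*B$.

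Since $Y'$ is canonical, there is a projective crepant morphism $X\to Y'$ with $X$ terminal and $\mathbb Q$-factorial [3, Corollary 1.4.3]. Then $K_X$ is Cartier, nef and big, and $X$ has the same pluricanonical systems as $Y'$. ∎

**Remark 2.7.** The factor $\log^*B$ in Proposition 2.4 is of the right order. Suppose that the average of the $\{k/N_i\}$ is at least $2\varepsilon$ for all $0<k<W$. Put $A_0=1$ and $A_{j+1}=\lceil A_j!/\varepsilon\rceil$. For $k=A_j!$, the terms with $N_i\le A_j$ vanish, and those with $N_i>A_{j+1}$ are less than $\varepsilon$. So, as long as $A_j!<W$, a proportion at least $\varepsilon$ of the $N_i$ lies in $(A_j,A_{j+1}]$. This can happen for at most $1/\varepsilon$ values of $j$, which gives $\log^*W=O(1/\varepsilon)$.

## 3. On nonsingular varieties and complete intersections

To obtain nonsingular examples we deform a curve with a $\mathbb C^*$-action, in the spirit of Pinkham [15].

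**Proposition 3.1.** *Let $T$ be a graded normal Gorenstein domain of dimension $d+1$, with $\omega_T\cong T(-\alpha)$ and $T_m=0$ for $0<m<w$. Let $g_1,\dots,g_d\in T$ be homogeneous of positive degrees $e_1,\dots,e_d$. Assume that*

(a) *$V=\operatorname{Spec}T$ has a $\mathbb C^*$-equivariant projective crepant resolution $\widetilde V\to V$;*

(b) *the scheme $\Gamma=\{g_1=\dots=g_d=0\}\setminus\{o\}$ is a nonsingular curve on which $\mathbb C^*$ acts freely.*

*Put $F=\sum e_i-\alpha$. Then for every $n\ge1$ there is a nonsingular projective $n$-fold $X$ with a nef and big line bundle $L$, such that $K_X\sim(F-n)L$ and $|mL|$ is not generically finite for $m<w$. If $T$ is a polynomial ring, then $L$ is ample and its section ring is a complete intersection.*

*Proof.* Let $S=T[x_1,\dots,x_n]$ with $\deg x_j=1$. Put $f_i=g_i+h_i$, where $h_i$ is a general element of degree $e_i$ of the ideal $(x_1,\dots,x_n)$. Let $R=S/(f_1,\dots,f_d)$ and $U=\operatorname{Spec}R\setminus\{o\}$. The ring $R/(x_1,\dots,x_n)=T/(g_1,\dots,g_d)$ has dimension one. So $R$ is Gorenstein of dimension $n+1$, and $\omega_R\cong R(F-n)$.

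The subscheme $\{x=0\}$ of $U$ is $\Gamma$. By (b), $\mathbb C^*$ acts freely on $U$, and both $U$ and $V$ are nonsingular along $\Gamma$. In particular $\widetilde V\to V$ is an isomorphism near $\Gamma$.

Where $x\ne0$, the values of the $h_i$ at a point can be prescribed arbitrarily. So Bertini's theorem applies there. The zero scheme of the $f_i$ in $\widetilde V\times(\mathbb A^n\setminus0)$ is nonsingular and meets the exceptional locus properly, and $U$ is nonsingular in codimension one.

It follows that $R$ is a normal domain and that the preimage $\widetilde U\subset\widetilde V\times\mathbb A^n$ of $U$ is an equivariant projective resolution of $U$. It is crepant by adjunction. By Lemma 2.5 it descends to a projective crepant resolution $X\to\operatorname{Proj}R$, and $H^0(X,mL)=R_m$. For $m<w$ this space is spanned by monomials in the $n$ elements $x_j$. If $T$ is a polynomial ring, then $X=\operatorname{Proj}R$. ∎

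Let $s_1=2,\ s_2=3,\ s_3=7,\ s_4=43,\dots$ be Sylvester's sequence. It is defined by $s_{d+1}=Q_d+1$, where $Q_d=s_1\cdots s_d$. Then $\sum_{i\le d}1/s_i=1-1/Q_d$ and $Q_d\ge2^{2^{d-1}}$. Put
$$\Delta_d=\Bigl\{u\in\mathbb R^d_{\ge0}:\ \sum u_i/s_i\le1\Bigr\}.$$
Simplices of this kind go back to Zaks–Perles–Wills [20]. Esser–Totaro–Wang [8] used Sylvester's sequence to construct varieties of general type with very small volume, and hence very large canonical index. The next lemma is known (see Singh [17]). We include a proof by the chimney argument of [10].

**Lemma 3.2.** *$\Delta_d$ has a regular unimodular triangulation.*

*Proof.* This is clear for $d=1$. Suppose that $\Delta_{d-1}$ has such a triangulation. The affine function $k(u)=Q_{d-1}(1-\sum_{i<d}u_i/s_i)$ has integer coefficients. Let
$$\Delta'=\{(u,u_d):u\in\Delta_{d-1},\ 0\le u_d\le k(u)\}.$$
Pull the triangulation back to a regular subdivision of $\Delta'$. Refine it, by star subdivisions, to a regular triangulation using all lattice points. A maximal simplex projects onto a unimodular simplex. Exactly two of its vertices have the same image, and they are adjacent lattice points. So it is unimodular.

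Now $\Delta_d$ is the union of $\Delta'$ and the pyramid over the facet $u_d=k(u)$ with apex $(0,\dots,0,s_d)$. The apex has lattice distance one from that facet. Coning extends the triangulation to a unimodular one, which is regular if we give the apex a large height. ∎

**Proposition 3.3.** *Let $I=\{i_1<\dots<i_k\}$ be a nonempty subset of $\{1,\dots,d\}$ and $w=\prod_{i\in I}s_i$. There are $T$ and $g_1,\dots,g_d$ as in Proposition 3.1 with $F=dw-1$.*

*Proof.* Let $T$ be spanned by the monomials $t^uz^h$ with $h\ge0$ and $u\in h\Delta_d\cap\mathbb Z^d$. The facets of this cone are given by the primitive forms $u_1,\dots,u_d$ and
$$\nu=Q_dh-\sum_i (Q_d/s_i)u_i .$$
All of them equal $1$ at $(1,\dots,1;1)$. So $T$ is Gorenstein, and $\omega_T$ is generated by $t_1\cdots t_dz$.

These $d+1$ forms are the vertices of a lattice simplex at height one in the dual lattice. Forgetting the coefficient of $h$ identifies it with the simplex in $\mathbb Z^d$ whose vertices are the basis vectors $\epsilon_i$ and $-\sum(Q_d/s_i)\epsilon_i$. Put $\mathbf 1=\sum\epsilon_i$. The map $\epsilon_i\mapsto s_i\epsilon_i-\mathbf 1$ has determinant $Q_d(1-\sum1/s_i)=1$, and it sends the last vertex to $-\mathbf 1$. So the simplex is isomorphic to $\Delta_d$, and Lemma 3.2 gives a projective crepant toric resolution. This is (a).

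Put $\lambda_{i_j}=s_{i_1}\cdots s_{i_{j-1}}$, so that $\lambda_{i_1}=1$, and put $\lambda_i=0$ for $i\notin I$. Grade $T$ by $\deg t_i=\lambda_i$ and $\deg z=w$. Every nonconstant monomial has degree at least $w$. Define
$$g_i=z(t_i^{s_i}-\tau_i),$$
where $\tau_{i_j}=t_{i_{j+1}}$ for $j<k$, $\tau_{i_k}=z$, and $\tau_i=1$ for $i\notin I$. Then $g_i\in T$ is homogeneous of degree $w+s_i\lambda_i$.

Where $z=0$, every monomial with $\nu>0$ vanishes, and in particular every $z\tau_i$ does. The equations $g_i=0$ then give $zt_i^{s_i}=0$ for all $i$, so we are at $o$.

Where $z\ne0$, the ring is $\mathbb C[t_1,\dots,t_d,z^{\pm1}]$. The equations say that $z=t_{i_1}^w$, that $t_i=t_{i_1}^{\lambda_i}$ for $i\in I$, and that $t_i^{s_i}=1$ for $i\notin I$. They define a disjoint union of reduced free orbits. This is (b).

Finally
$$F=\sum_i(w+s_i\lambda_i)-\Bigl(w+\sum_i\lambda_i\Bigr)=(d-1)w+\sum_i(s_i-1)\lambda_i=dw-1.\qquad∎$$

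*Proof of Theorem 2 (1).* Put $d=\lceil\log_2\log_2n\rceil+1$. Then $2\le(n+2)/d\le n\le Q_d$.

List the products of subsets of $\{s_1,\dots,s_d\}$ in increasing order. Consecutive terms have ratio at most $2$; this follows by induction from $s_d=Q_{d-1}+1$. So the largest such product $w\le(n+2)/d$ satisfies $w\ge2$ and $w>(n+2)/2d$.

Propositions 3.1 and 3.3 give a nonsingular variety of dimension $dw-2\le n$ with $K\sim L$, on which $\phi_m$ is not generically finite for $m<w$. Take its product with curves of genus $2$. ∎

**Example 3.4.** For $d=3$ and $w=42$ we get a nonsingular minimal $124$-fold on which $\phi_m$ is not generically finite for $m\le41$. For $d=4$ and $w=1806$ the dimension is $7222$, and the same holds for $m\le1805$.

*Proof of Theorem 2 (2).* We use a complete intersection semigroup of Watanabe [18]. Let $w=2^d$ and $T=\mathbb C[z_0,\dots,z_d]$, with $\deg z_0=w$ and $\deg z_i=w+2^{i-1}$ for $i\ge1$. Put
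$$g_i=z_i^2-z_0z_{i+1}\quad(1\le i<d),\qquad g_d=z_d^2-z_0^3 .$$
On their common zero locus, $z_0=0$ forces all $z_i=0$. Where $z_0\ne0$, put $t=z_1/z_0$. The equations become $z_i/z_0=t^{2^{i-1}}$ and $z_0=t^w$, which define one reduced free orbit. Here
$$F=\sum_{i\ge1}\deg z_i-w=dw-1 .$$

Proposition 3.1 gives a nonsingular variety of dimension $d2^d-2$ with $K$ ample. Its canonical ring is a complete intersection, and $\phi_m$ is not generically finite for $m<2^d$.

Given $n\ge6$, take the largest $d$ with $d2^d\le n+2$. Then $d\ge2$ and $d+1\le\log_2(n+2)$, so
$$2^d>\frac{n+2}{2(d+1)}\ge\frac n{2\log_2n}.$$
Again take the product with curves of genus $2$. ∎

For the rest of this section, $X$ is a Gorenstein minimal $n$-fold whose canonical ring is a complete intersection. Choose a minimal presentation
$$R=\mathbb C[y_0,\dots,y_{n+c}]/(f_1,\dots,f_c),\qquad \deg y_i=a_i,\quad\deg f_j=d_j ,$$
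so that no $f_j$ has a linear term. By the base point free theorem, $K_Y=\mathcal O_Y(1)$ is a line bundle on $Y=\operatorname{Proj}R$. Adjunction gives $\sum d_j-\sum a_i=1$.

We first need a non-vanishing statement of the kind studied in [16].

**Lemma 3.5.** *$P_1\ge n/2$.*

*Proof.* Since $P_m$ is a polynomial of degree $n$ for large $m$, the Hilbert series of $R$ has the form
$$\frac{\prod(1-q^{d_j})}{\prod(1-q^{a_i})}=\frac{h(q)}{(1-q)^{n+1}},$$
where $h\in\mathbb Z[q]$ has degree $n+2$, $h(0)=1$ and $h(1)\ne0$. So $h$ is a product of cyclotomic polynomials $\Phi_k$ with $k\ge2$. The coefficient of $q$ in $\Phi_k$ is $-\mu(k)\ge-\frac12\deg\Phi_k$, where $\mu$ is the Möbius function. Hence $P_1\ge n+1-(n+2)/2$. ∎

For real $t>0$, let $A(t)$ be the number of variables with $a_i\ge t$. Let $Z_t\subset\operatorname{Spec}R$ be the common zero set of the remaining variables, and put $\delta(t)=\dim Z_t$.

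**Lemma 3.6.** *We have*

(i) $A(t)\le\#\{j:d_j\ge2t\}+\delta(t)$;

(ii) $\delta(t)\log t\le\sum_{d_j\ge2t}\log(d_j/t)$.

*Proof.* Write $A=A(t)$ and $\delta=\delta(t)$. The $f_j$ have no linear terms, so $Z_t$ is cut out in $\mathbb A^A$ by those with $d_j\ge2t$. This gives (i).

For (ii) we may assume $\delta\ge1$. For an irreducible cone $Z$ with Hilbert series $H_Z$, put
$$\deg Z=\lim_{q\to1^-}(1-q)^{\dim Z}H_Z(q).$$
Then $\deg\mathbb A^A\le t^{-A}$. If $f_j$ does not vanish on $Z$, every component of $Z\cap\{f_j=0\}$ has degree at most $d_j\deg Z$.

Let $Z$ be a component of $Z_t$ of dimension $\delta$. Start from $\mathbb A^A$, and repeatedly cut by an $f_j$ which does not vanish identically, passing each time to a component containing $Z$. We reach $Z$ after using a set $E$ of $A-\delta$ distinct equations, all with $d_j\ge 2t$. So
$$\deg Z\le t^{-A}\prod_{j\in E}d_j=t^{-\delta}\prod_{j\in E}(d_j/t).$$
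But $\deg Z=K_Y^{\delta-1}\cdot\operatorname{Proj}Z$ is a positive integer, because $K_Y$ is Cartier. This proves (ii). ∎

*Proof of Theorem 2 (3).* Put $\Sigma=\sum d_j$. Integrating Lemma 3.6 (i) gives
$$\Sigma-1=\sum a_i=\int_0^\infty A(t)\,dt\le\frac\Sigma2+\int_0^\infty\delta(t)\,dt .$$
Use $\delta(t)\le n+1$ for $t\le30$, and Lemma 3.6 (ii) for $t>30$. Then
$$\int_0^\infty\delta(t)\,dt\le30(n+1)+\frac1{\log30}\sum_j\int_0^{d_j/2}\log\frac{d_j}t\,dt=30(n+1)+\frac{1+\log2}{2\log30}\,\Sigma .$$
The last coefficient is less than $1/4$. Hence $\Sigma\le124(n+1)$.

If $\delta(t)\ge1$, then (ii) and the inequality $\log x\le x/e$ give $t\log t\le\Sigma/e<46(n+1)$. So $m\log m\ge46(n+1)$ implies $\delta(m+1)=0$. This means that $R$ is finite over the subring generated by the $y_i$ with $a_i\le m$.

Take $0\ne x\in R_1$ by Lemma 3.5. For $a_i\le m$, the functions $y_i/x^{a_i}=y_ix^{m-a_i}/x^m$ are ratios of $m$-canonical forms. They generate a field of transcendence degree $n$. Thus $\phi_m$ is generically finite. ∎

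## 4. On varieties of higher canonical index

**Proposition 4.1.** *Let $r\ge2$, $k\ge1$ and $n=3k(r-1)-2\ge3$. Put $j=\lfloor r/2\rfloor$. There is a minimal $n$-fold of canonical index $r$ with $P_m=0$ for all positive $m\equiv j \pmod r$ such that $m<j(kr-1)$.*

*Proof.* Put $a_1=kr+1$ and $a_2=a_3=kr-1$. Choose general forms $g_i(y_0,\dots,y_n)$ of ordinary degrees $a_i$. Let
$$R=\mathbb C[y_0,\dots,y_n,z_1,z_2,z_3]/(z_1^r-g_1,\ z_2^r-g_2,\ z_3^r-g_3),$$
graded by $\deg y_l=r$ and $\deg z_i=a_i$. Its spectrum is nonsingular outside $o$. There the stabilizers of $\mathbb C^*$ are trivial, except along $z_1=z_2=z_3=0$, where they equal $\mu_r$. So the singularities of $X=\operatorname{Proj}R$ are of type $\mathbb A^{n-3}\times\frac1r(1,-1,-1)$. They are $\mathbb Q$-factorial and terminal, of index $r$.

Since $(r-1)\sum a_i-(n+1)r=1$, we have $K_X=\mathcal O_X(1)$ and $H^0(X,mK_X)=R_m$. A monomial with $z$-exponents $e_1,e_2,e_3$ has degree congruent to $e_1-e_2-e_3$ modulo $r$. If this degree is congruent to $j$, then $e_1+e_2+e_3\ge j$, so the degree is at least $j(kr-1)$. ∎

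*Proof of Theorem 3.* Put $k=\lfloor(n+2)/(3r-3)\rfloor$. Multiply the variety of Proposition 4.1 by curves of genus $2$ to reach dimension $n$. Then $P_m=0$ for $m=j(kr+1)-2r$. We have $6jk\ge3k(r-1)\ge n-3r+6$, so
$$m>r(jk-2)\ge\frac{r(n-3r-6)}6\ge\frac{nr}{12}.$$

The upper bound follows from the usual Hilbert polynomial argument. Let $X$ be any minimal $n$-fold of index $r\ge2$. By the Kawamata–Viehweg vanishing theorem, $P_m=\chi(X,mK_X)$ for $m\ge2$. So, for fixed $i$, the number $P_{i+tr}$ is a polynomial of degree $n$ in $t$ as long as $i+tr\ge2$.

Hence the semigroup $\{t\ge0:P_{tr}>0\}$ has at most $n$ gaps. If $t$ is a gap, then each pair $\{a,t-a\}$ with $0\le a\le t/2$ contains a gap. So the semigroup contains every $t\ge2n$. Also, for each $2\le i\le r+1$ there is some $0\le t\le n$ with $P_{i+tr}>0$. Multiplying sections gives $P_m>0$ for all $m\ge r+1+3nr$. ∎

We finish by applying the constructions of Sections 2 and 3 to other signs of the canonical class.

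**Corollary 4.2.** *There is an absolute constant $c>0$ such that, for all large $n$, there exist:*

(i) *a Gorenstein canonical Fano $n$-fold on which $|-mK|$ is not generically finite for any $m\le cn/\log^*n$;*

(ii) *a projective canonical $n$-fold with $K\sim0$ and an ample line bundle $L$, such that $|mL|$ is not generically finite for any $m\le cn/\log^*n$;*

(iii) *a nonsingular Fano $n$-fold on which $|-mK|$ is not generically finite for any $m\le n/(2\log_2n)$.*

*Proof.* For (i) and (ii), use Proposition 2.6 with $B=\lfloor\sqrt{n/6}\rfloor$ and with $\kappa=-1$ and $\kappa=0$ respectively. Take products with projective lines in the first case and with elliptic curves in the second.

For (iii), take the largest $d$ with $d2^d\le n$. Then $2^d>n/(2\log_2n)$. Apply Proposition 3.1, in dimension $F+1=d2^d$, to the polynomial ring used for Theorem 2 (2), and take the product with projective lines. ∎
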